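\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\seq}[1]{{\left\langle{#1}\right\rangle}}
\newcommand{\uhr}[1]{\!\upharpoonright_{#1}}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\leb}{\lambda}
\newcommand{\leT}{\le_{\mathrm T}}
\DeclareMathOperator{\sh}{sh}
\newcommand{\cA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Density Randomness and Turing Reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

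\begin{document}

\begin{abstract}
We show that density randomness is not closed downward under Turing reducibility among the Martin-L\"of random sets. Indeed, a total computable measure-preserving map can send a density random set to a set at which the effective Lebesgue density theorem fails. In the other direction, we show that the Turing degree of a Martin-L\"of random set determines whether it is density random, and we identify the density random degrees below $\mathbf 0'$.
\end{abstract}

\maketitle

\section{Introduction}

Miller and Yu \cite{MY} proved that a Martin-L\"of random set which is computable from a 2-random set is itself 2-random. Among the Martin-L\"of random sets, then, more randomness goes with less computational power. For several notions between Martin-L\"of randomness and 2-randomness this correspondence is exact. A Martin-L\"of random set is weakly 2-random if and only if it computes no noncomputable computably enumerable (c.e.) set (Hirschfeldt and Miller; see \cite[Theorem 5.3.16]{Nies}). It is difference random if and only if it does not compute $\emptyset'$ (Franklin and Ng \cite{FN}). It is Oberwolfach random if and only if it fails to compute some $K$-trivial set (Bienvenu, Greenberg, Ku\v{c}era, Nies and Turetsky \cite{BGKNT}).

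Missing from this list is \emph{density randomness}. A set $X$ is density random if it is Martin-L\"of random and every effectively closed class containing $X$ has Lebesgue density one at $X$. The notion matches several theorems of analysis. Andrews, Cai, Diamondstone, Lempp and Miller showed that it is equivalent to the convergence of all left-c.e.\ martingales. It is also equivalent to the differentiability of all interval-c.e.\ functions and, for Martin-L\"of random reals, to the Lebesgue differentiation theorem for integrable lower semicomputable functions. For these results see Miyabe, Nies and Zhang \cite{MNZ}.

What is known about its computational content comes from the solution of the covering problem \cite{covering}. Bienvenu, H\"olzl, Miller and Nies \cite{BHMN} showed that a Martin-L\"of random set has \emph{positive} lower density in every effectively closed class containing it if and only if it does not compute $\emptyset'$. Day and Miller \cite{DM} showed that this is strictly weaker than density randomness. On the other side, every Oberwolfach random set is density random \cite{BGKNT}. So density randomness lies between two notions, each of which is characterised by a lack of computational power. Miyabe, Nies and Zhang \cite[\S2.1]{MNZ} point out that no characterisation in terms of computational complexity is known for density randomness itself.

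A characterisation like the ones above would give a positive solution to the \emph{closure problem}: if $X$ is density random and $Y\leT X$ is Martin-L\"of random, must $Y$ be density random? (As far as we recall, the question in this form is due to Turetsky and was circulated in lectures of Nies.) We solve the problem in the negative, using a reduction of a very restricted kind.

\begin{theorem}\label{thm:main}
There are a total computable measure-preserving map $\Phi\colon 2^\w\to 2^\w$ and a density random set $X\leT\emptyset''$ such that $\Phi(X)$ is Martin-L\"of random but not density random.
\end{theorem}

Hence no downward closed class of Turing degrees, or even of truth-table degrees, singles out the density random sets among the Martin-L\"of random ones. The theorem also says that density randomness violates \emph{conservation of randomness}, the principle that computable measure-preserving maps send random points to random points. This principle holds for Martin-L\"of and Schnorr randomness. It was known to fail for computable randomness (Bienvenu and Porter \cite{BP}; see also Rute \cite{Rute}).

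The proof of Theorem \ref{thm:main} is built on an idea of Greenberg and Turetsky \cite{GT}. To compute a strongly jump-traceable c.e.\ set from a Demuth random set, they define a functional on a tree of nested clopen sets, each of which avoids the tail of a test. Measure which is driven out of one of these sets already carries computations, and so they store it in a \emph{bin} for later reuse. We also use such a tree and such bins. In our setting the output of the functional has to be random, and this calls for two additions. Measure entering a bin is squeezed into a small part of its image. The part of the image which is freed is then passed along a sequence of \emph{lanes}, each of which draws fresh measure from the domain.

\medskip

Theorem \ref{thm:main} might suggest that density randomness has nothing to do with Turing degrees. This is not so.

\begin{theorem}\label{thm:invariance}
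Let $X$ be density random and let $Y$ be Martin-L\"of random. If $Y\leT X\leT Y\oplus\emptyset'$, then $Y$ is density random. In particular, if a Turing degree contains a density random set, then all of its Martin-L\"of random members are density random.
\end{theorem}

Each of the two theorems shows that the other is sharp. By Theorem \ref{thm:invariance}, the set $X$ of Theorem \ref{thm:main} cannot be made computable from $\emptyset'$. Conversely, a Martin-L\"of random set $Y$ which is not density random is high \cite{BHMN}. So in Theorem \ref{thm:main} we have $X\leT \emptyset''\leT\Phi(X)'$, and $Y\oplus\emptyset'$ cannot be replaced by $Y'$ in Theorem \ref{thm:invariance}.

Below $\emptyset'$ we can say exactly which degrees are involved.

\begin{theorem}\label{thm:delta2}
A $\Delta^0_2$ Martin-L\"of random set is density random if and only if it is Oberwolfach random, that is, if and only if it fails to compute some $K$-trivial set.
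\end{theorem}

This does not extend to $\Delta^0_3$ sets, because the set $X$ of Theorem \ref{thm:main} computes $\Phi(X)$, which by \cite{BGKNT} computes every $K$-trivial set. We do not have a description of all the density random degrees in classical terms.

Finally, the converse of conservation, often called ``no randomness from nothing'', does hold. In this respect too density randomness behaves like computable randomness \cite{Rute}.

\begin{theorem}\label{thm:preimage}
If $\Phi\colon 2^\w\to 2^\w$ is total, computable and measure-preserving, then every density random set is the image under $\Phi$ of a density random set.
\end{theorem}

Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}. The other three theorems are proved in Section \ref{sec:positive}, using a test notion from Section \ref{sec:defs}.

\section{Definitions of density randomness and related notions}\label{sec:defs}

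For background on Martin-L\"of randomness see \cite{Nies}. We write $\alpha\preceq\beta$ when the string $\alpha$ is an initial segment of $\beta$, and $[\alpha]$ for the \emph{cylinder} of all $X\in 2^\w$ extending $\alpha$. The fair coin measure is $\leb$, and $\leb(\cA\mid\alpha)=2^{|\alpha|}\leb(\cA\cap[\alpha])$. An \emph{effectively open} set $\WW$ is the union of a computable increasing sequence $\seq{\WW_s}$ of clopen sets with $\WW_0=\emptyset$. From such a sequence we can enumerate a prefix-free set of strings whose cylinders have union $\WW$; we say that these strings \emph{generate} $\WW$.

\begin{definition}
A set $X\in 2^\w$ is \emph{density random} if it is Martin-L\"of random and $\lim_n\leb(\WW\mid X\uhr n)=0$ for every effectively open $\WW$ such that $X\notin\WW$.
\end{definition}

By a theorem of Khan and Miller (see \cite[\S2.2]{MNZ}), we get the same notion if we regard $X$ as a real number and use two-sided Lebesgue density.

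For Oberwolfach randomness we use one of the equivalent definitions given in \cite{BGKNT}.

\begin{definition}\label{def:OW}
A \emph{left-c.e.\ bounded test} is a nested sequence $\seq{\GG_n}$ of uniformly effectively open sets such that $\leb(\GG_n)\le b-b_n$, where $\seq{b_n}$ is a computable nondecreasing sequence of rationals with a finite limit $b$. A set is \emph{Oberwolfach random} if it lies in $\bigcap_n\GG_n$ for no such test.
\end{definition}

We quote two facts from \cite{BGKNT}, both mentioned above. Every Oberwolfach random set is density random. A Martin-L\"of random set computes all $K$-trivial sets if and only if it is not Oberwolfach random.

For an open set $\cA$, a string $\alpha$ and a rational $\epsilon\in(0,1)$, let
\[ \MM(\cA,\alpha,\epsilon)=\bigcup\left\{[\beta]\,:\,\beta\succeq\alpha\ \text{ and }\ \leb(\cA\mid\beta)>\epsilon\right\}. \]
If $\cA$ is clopen, or effectively open, then so is this set, uniformly. Summing over the minimal strings $\beta$ in the union gives the maximal inequality
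\begin{equation}\label{eq:max}
\leb\big(\MM(\cA,\alpha,\epsilon)\big)\le \leb(\cA\cap[\alpha])/\epsilon .
\end{equation}

Our positive results are easiest to prove with tests whose components are indexed by strings. The measure of the component indexed by $\alpha$ has to be paid for inside $[\alpha]$.

\begin{definition}
A \emph{sequence of deposits} is a computable sequence $\seq{(\xi_n,d_n)}$, where the $\xi_n$ are strings and the $d_n$ are nonnegative rationals with $\sum_n d_n<\infty$. Its \emph{weight function} is
\[ w(\alpha)=\sum\left\{d_n\,:\,\xi_n\succeq\alpha\right\}. \]
A \emph{local test} is a family $\seq{\OO_\alpha}_{\alpha\in 2^{<\w}}$ of uniformly effectively open sets such that, for the weight function $w$ of some sequence of deposits, $\leb(\OO_\alpha)\le w(\alpha)$ for all $\alpha$. A set $X$ \emph{fails} the test if $X\in\OO_\alpha$ for every $\alpha\prec X$.
\end{definition}

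The first step in the proof of the next lemma is adapted from the treatment of Madison tests in \cite[\S3]{MNZ}.

\begin{lemma}\label{lem:local}
A set is density random if and only if it fails no local test.
\end{lemma}

\begin{proof}
Let $X$ be density random, and let $\seq{\OO_\alpha}$ be a local test with deposits $\seq{(\xi_n,d_n)}$ and weight function $w$. By increasing $d_n$ by at most $2^{-n}$ we may assume that each $d_n$ is dyadic.

We first show that $2^nw(X\uhr n)\to0$. For each $k$ such that $\sum_nd_n\le 2^k$ we enumerate an open set $\cA^k$, adding new measure exactly $2^{-k}d_n$ at step $n$. Let $\beta$ be the longest initial segment of $\xi_n$ such that $\leb([\beta]\setminus\cA^k_n)\ge2^{-k}d_n$; the empty string has this property. We obtain $\cA^k_{n+1}$ by adding a clopen subset of $[\beta]\setminus\cA^k_n$ of measure $2^{-k}d_n$. If $\beta\ne\xi_n$, we choose this subset to contain $[\xi_n\uhr{|\beta|+1}]\setminus\cA^k_n$, which is possible by the maximality of $\beta$.

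If $\alpha\preceq\xi_n$, then either all the measure added at step $n$ lies in $[\alpha]$, or else $[\alpha]\subseteq\cA^k_{n+1}$. So for every $\alpha$, either $[\alpha]\subseteq\cA^k$ or $\leb(\cA^k\cap[\alpha])\ge2^{-k}w(\alpha)$. As $\leb(\cA^k)=2^{-k}\sum_nd_n$ and $X$ is Martin-L\"of random, there is some $k$ with $X\notin\cA^k$. Then
\[ 2^nw(X\uhr n)\le2^k\leb(\cA^k\mid X\uhr n)\to0 .\]

Fix $n_0$ such that $w(X\uhr n)\le2^{-n-1}$ for all $n\ge n_0$. Let $\OO'_\alpha$ be the result of enumerating $\OO_\alpha\cap[\alpha]$ for as long as the measure stays at most $2^{-|\alpha|-1}$. Let $\GG_0=[X\uhr{n_0}]$, and let $\GG_{k+1}$ be the union of the sets $\OO'_\alpha$ over the strings $\alpha$ generating $\GG_k$. Then $\leb(\GG_k)\le2^{-k}$, and each of these strings has length at least $n_0$. If $X$ failed the local test, then by induction $X\in\GG_k$ for all $k$, which is impossible since $X$ is Martin-L\"of random.

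For the converse, suppose first that $X\in\bigcap_n\GG_n$ for a Martin-L\"of test $\seq{\GG_n}$. We deposit $4^{-|\alpha|}$ on every string $\alpha$ and let $\OO_\alpha=\GG_{2|\alpha|}$. This is a local test which $X$ fails.

Suppose next that $\VV$ is effectively open, $X\notin\VV$, and there is a rational $\epsilon>0$ such that $\leb(\VV\mid X\uhr\ell)>\epsilon$ for infinitely many $\ell$. Then $\VV$ is not clopen; let $\seq{\xi_n}$ list its generating strings without repetition. Let $d_n=2^{-|\xi_n|}/\epsilon$ and
\[ \OO_\alpha=\MM\Big(\bigcup\{[\xi_n]:\xi_n\succeq\alpha\},\,\alpha,\,\epsilon\Big). \]
By \eqref{eq:max} this is a local test. If $\alpha\prec X$, then no $\xi_n$ is an initial segment of $\alpha$, so the union displayed is $\VV\cap[\alpha]$ and $X\in\OO_\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We construct the map $\Phi$ together with an effectively open subset $\VV$ of its target space. The set $X$ is chosen once the construction is over. Writing $Y=\Phi(X)$, we have three goals:
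\begin{itemize}
\item $\Phi$ is total and measure-preserving;
\item $X$ is Martin-L\"of random, and every effectively open set omitting $X$ has density zero at $X$;
\item $Y\notin\VV$, but $\leb(\VV\mid Y\uhr n)\ge1/2$ for infinitely many $n$.
\end{itemize}

\subsection{Towards the strategy}

This subsection is informal and is not used in the verification.

Suppose that we are looking for $X$ in a cylinder $\UU$, and want an effectively open set $\WW$ either to contain $X$ or to have upper density at most $\epsilon$ at $X$. We can make an attempt starting at some stage $t$: we forbid every subcylinder of $\UU$ in which $\WW\setminus\WW_t$ has relative measure greater than $\epsilon$. Any point which is never forbidden will do. Unfortunately, $\WW$ can get all of $\UU$ forbidden by spending only about $\epsilon\leb(\UU)$.

So we make $N$ attempts in succession on the \emph{same} cylinder, where $N$ is much larger than $1/\epsilon$. During one of them $\WW$ grows very little inside $\UU$. If that attempt fails too, then most of $\UU$ must have been forbidden by stronger requirements.

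Now consider $Y$. To make $\VV$ thick near $Y$, we would like to put into $\VV$ the $\Phi$-image of whatever an attempt abandons. But $\Phi$ has already been defined on the abandoned measure. If its whole image enters $\VV$, it is of no use to the next attempt.

We therefore keep a small fraction $\eta$ of the image, extend $\Phi$ so that the abandoned measure is mapped into this fraction, and store it in a bin until the next attempt begins. The rest of the image is given away. We also do this once before the first attempt, so that something is sure to be given away near $Y$. Since $\Phi$ must preserve measure, there is room for these $N+1$ squeezes only if $\UU$ initially makes up at most a fraction $q=\eta^{N+1}$ of the measure available over its image.

This creates a new problem. The $N$ attempts examine a fraction $q$ of the available domain, but give away all except a fraction $q$ of the available target. If what is given away went straight into $\VV$, we would run out of target space long before examining most of the domain. Instead we pass it to a second \emph{lane}, which draws a fresh fraction $q$ of the domain lying over it and starts its own attempts. What the second lane gives away goes to a third, and so on. After $m$ lanes, all except a fraction $(1-q)^m$ of the domain has been examined. Only at that point is the remaining target space handed up to the next stronger requirement, which treats it as abandoned.

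Measure may now get stuck in a later lane and never reach $\VV$. This is the reason for choosing $X$ at the end. At each level we choose it in the \emph{last} lane in which some attempt goes on forever, so that everything given away by that lane does get handed up.

\subsection{Choosing the numbers}

For $j<\w$ let
\[ \eta_j=2^{-j-2},\qquad N_j=2^{2j+4},\qquad q_j=\eta_j^{N_j+1}, \]
and let $m_j$ be the least number such that $(1-q_j)^{m_j}\le2^{-j-3}$. Let $p_j=\prod_{l<j}(1-\eta_l)$. Since $\sum_l\eta_l=1/2$, we have $p_j\ge1/2$ for all $j$.

Let $\WW^0$ be an effectively open set of measure at most $1/4$ containing all sets that are not Martin-L\"of random. Let $\seq{\WW^j}_{j\ge1}$ be an effective list of effectively open sets in which each such set appears infinitely often.

\subsection{Outline of the construction}

At any moment we have a finite set of strings, called \emph{leaves}, whose cylinders partition the target space. Each leaf $\tau$ has a \emph{fibre} $\FF(\tau)$, which is a clopen set of measure $2^{-|\tau|}$, and the fibres partition the domain. In the end $\FF(\tau)$ will be $\Phi^{-1}[\tau]$. To \emph{split} $\tau$ into $2^n$ parts, where $n\ge1$, is to replace it by the leaves $\tau u$ for $|u|=n$, with fibres which partition $\FF(\tau)$.

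The \emph{share} of a clopen set $\CC$ at a leaf $\tau$ is
\[ \sh(\CC,\tau)=2^{|\tau|}\leb(\CC\cap\FF(\tau)). \]
A split of $\tau$ \emph{preserves} $\CC$ if $\sh(\CC,\tau u)=\sh(\CC,\tau)$ for every new leaf $\tau u$.

The work is done by a tree of \emph{strategies}, which grows during the construction. A strategy $\s$ has a depth, a starting stage $t_\s$, a cylinder $\UU^\s$ in the domain, and a number $g_\s$ which is an integer power of $2$. The root has depth $0$, $t_\s=0$, $\UU^\s=2^\w$ and $g_\s=1$. The parent of any other strategy $\s$ is denoted by $\s^-$.

A strategy $\s$ of depth $j$ has \emph{lanes} numbered $1,\dots,m_j+1$. The last one is its \emph{exit}. In the other lanes it opens \emph{rounds}, and many rounds may be open at once, even in one lane. A round $\rho$ of $\s$ has a string $\tau_\rho$ called its \emph{base}, a cylinder $\UU^\rho\subseteq\UU^\s$, and a \emph{bin}. It starts up to $N_j$ \emph{children}, one after another, and after that it may be \emph{closed}. The children are the attempts of the discussion above. They are strategies of depth $j+1$ with parent $\s$, and each of them has $\UU^\rho$ as its cylinder.

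Each leaf is in exactly one location: a lane, a bin, or the \emph{discard pile}. A strategy \emph{holds} the leaves in its lanes, those in the bins of its rounds, and those held by the children of its rounds. A strategy $\s$ is \emph{finished} at a stage $s>t_\s$ if it holds no leaves at the beginning of stage $s$. In the construction, a strategy receives leaves from outside only when it is started, and gives up leaves only from its exit. So a finished strategy stays finished.

Each strategy has clopen \emph{error sets} $\EE^\s_s$. For the root, $\EE^\s_s=\WW^0_s$. If $\s$ has depth $j\ge1$ and $\UU^\s=[\alpha]$, then
\[ \EE^\s_s=\EE^{\s^-}_s\cup\MM\big(\WW^j_s\setminus\WW^j_{t_\s},\,\alpha,\,2^{-j}\big). \]
These sets increase with $s$, and from parent to child.

\subsection{Splitting leaves and filling bins}

Suppose that $\s$ holds $\tau$, and that we are given a partition of $\UU^\s\cap\FF(\tau)$ into $2^n$ clopen sets of equal measure, indexed by the strings $u$ of length $n$. This partition \emph{induces} a split of $\tau$, as follows. For each strategy $\pi$ other than the root which is $\s$ or an ancestor of $\s$, divide $(\UU^{\pi^-}\setminus\UU^\pi)\cap\FF(\tau)$ into $2^n$ clopen sets of equal measure, again indexed by $u$. Let $\FF(\tau u)$ be the union of all the parts with index $u$. This split preserves the cylinders of $\s$ and of all its ancestors.

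Now let $\s$ have depth $j$, let $\rho$ be a round in lane $i$ of $\s$, and let $\tau$ be a leaf held by $\s$ such that
\begin{equation}\label{eq:room}
\sh(\UU^\rho,\tau)\le\eta_j\sh(\UU^\s,\tau).
\end{equation}
Then $\rho$ can \emph{trim} $\tau$. To do so, it partitions $\UU^\s\cap\FF(\tau)$ into $2^{j+2}=1/\eta_j$ clopen sets of equal measure, so that the part with index $0^{j+2}$ contains $\UU^\rho\cap\FF(\tau)$. It performs the induced split, puts $\tau0^{j+2}$ into its bin, and puts the other new leaves into lane $i+1$ of $\s$. The share of $\UU^\rho$ is then $\sh(\UU^\rho,\tau)/\eta_j$ at the leaf in the bin, and is $0$ at the other new leaves.

\subsection{Construction}

We start with the empty string as the only leaf. Its fibre is $2^\w$, and it is in lane $1$ of the root. Each stage $s\ge0$ has two substages. All choices are made in some fixed effective way.

\subsubsection{First substage}

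Consider each open round $\rho$ which has no child yet, or whose latest child is finished. Say that $\rho$ is a round of $\s$, that $\s$ has depth $j$, and that $\rho$ has started $k$ children so far.

If $k<N_j$, then $\rho$ starts a new child $\pi$, with
\[ t_\pi=s,\qquad\UU^\pi=\UU^\rho,\qquad g_\pi=\eta_j^{N_j-k}g_\s . \]
If $\UU^\rho\not\subseteq\EE^\s_s$, all leaves in the bin of $\rho$ move to lane $1$ of $\pi$. Otherwise they all move to the exit of $\pi$, and we say that $\pi$ is \emph{skipped}.

If $k=N_j$, then $\rho$ is closed, and all leaves in its bin move to the exit of $\s$.

\subsubsection{Second substage}

We treat each leaf $\tau$ which is present at the beginning of this substage according to its location.

\smallskip\noindent\emph{Case 1: $\tau$ is in lane $i\le m_j$ of a strategy $\s$ of depth $j$.}
The measure of $\UU^\s\cap\FF(\tau)$ is a power of $2$ (Claim \ref{clm:invariants}), so for some $n\ge1$ this set is the union of $2^n$ cylinders of equal measure. We perform the induced split. For each new leaf $\tau'$, we open a round $\rho$ in lane $i$ of $\s$ with base $\tau_\rho=\tau'$. We let $\UU^\rho$ be a subcylinder of the cylinder $\UU^\s\cap\FF(\tau')$ of relative measure $q_j$. The round $\rho$ immediately trims $\tau'$.

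\smallskip\noindent\emph{Case 2: $\tau$ is at the exit of a child of a round $\rho$.}
The round $\rho$ trims $\tau$.

\smallskip\noindent\emph{Case 3: $\tau$ is in the bin of a round $\rho$ of $\s$.}
We divide $\UU^\s\cap\FF(\tau)$ into two clopen halves, each containing half of the measure of $\UU^\rho\cap\FF(\tau)$. We perform the induced split, and both new leaves stay in the bin.

\smallskip\noindent\emph{Case 4: $\tau$ is at the exit of the root, or in the discard pile.}
We split $\tau$ into two parts and put both into the discard pile.

\smallskip
This ends the stage. We let $\VV$ be the union of the cylinders $[\tau]$ over all leaves $\tau$ that are ever in the discard pile.

\subsection{The true path and $X$}

We define strategies $\s_0,\s_1,\dots$, where $\s_j$ has depth $j$ and never finishes. Let $\s_0$ be the root. Given $\s_j$, let $i_j$ be the greatest $i$ such that some round in lane $i$ of $\s_j$ is never closed. Let $\rho_j$ be the first such round to be opened in lane $i_j$, and let $\s_{j+1}$ be its last child. Claim \ref{clm:path} shows that this recursion never breaks down.

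The cylinders $\UU^{\s_j}$ are nested and their measures tend to $0$. We let $X$ be the unique point in their intersection.

\subsection{Verification}

We start with the bookkeeping.

\begin{claim}\label{clm:invariants}
Every step of the construction can be carried out. Moreover, between steps the following hold whenever a strategy $\s$ of depth $j$ holds a leaf $\tau$.
\begin{enumerate}
\item $\sh(\UU^\s,\tau)=g_\s$.
\item If $\tau$ is in the bin of a round $\rho$ of $\s$ which has started $k$ children, then $\sh(\UU^\rho,\tau)=\eta_j^{N_j-k}g_\s$.
\item If $\rho$ is a round of $\s$, open or closed, and $\FF(\tau)$ meets $\UU^\rho$, then $\tau$ is in the bin of $\rho$, is held by a child of $\rho$, or is at the exit of $\s$.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on the steps, where a step is the treatment of one round in a first substage or of one leaf in a second substage.

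Every split preserves the cylinders of all strategies which hold any of the new leaves. When a child $\pi$ is started, (1) for $\pi$ follows from (2) and the choice of $g_\pi$. So (1) is maintained.

In Case 1, the share of $\UU^\rho$ at its base is $\eta_j^{N_j+1}g_\s$. So \eqref{eq:room} holds, and after trimming, the share in the bin is $\eta_j^{N_j}g_\s$. In Case 2, suppose that $\tau$ comes from the $k$th child of $\rho$, where $1\le k\le N_j$. This is the latest child, as the earlier ones are finished. By (1) for that child, $\sh(\UU^\rho,\tau)=\eta_j^{N_j-k+1}g_\s$. So again \eqref{eq:room} holds, and the share in the bin is $\eta_j^{N_j-k}g_\s$. Case 3 preserves $\UU^\rho$, and the bin is emptied whenever $k$ increases. So (2) is maintained.

For (3), when $\rho$ is opened, $\UU^\rho$ is contained in the fibre of its base, which is trimmed at once. Each trimming by $\rho$ sends to the bin the only new leaf whose fibre meets $\UU^\rho$. From the bin a leaf moves only to a child of $\rho$ or to the exit of $\s$. It leaves the child only by being trimmed by $\rho$, and from the exit of $\s$ it leaves $\s$ for good.
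\end{proof}

For $Z\in2^\w$, let $\Phi(Z)$ be the union of all strings $\tau$ which are leaves at some time and satisfy $Z\in\FF(\tau)$.

\begin{claim}\label{clm:Phi}
The map $\Phi$ is total, computable and measure-preserving.
\end{claim}

\begin{proof}
At any moment $Z$ is in the fibre of exactly one leaf, and this leaf is only ever replaced by an extension. Every leaf is split at every stage, so the leaves at stage $s$ have length at least $s$. Hence $\Phi$ is total and computable, and $\Phi^{-1}[\tau]=\FF(\tau)$ for every leaf $\tau$. Every cylinder is a finite disjoint union of cylinders of leaves, so $\Phi$ preserves measure.
\end{proof}

By the measure of a set of leaves we mean the measure of the union of their cylinders. When a leaf $\tau$ is trimmed by a round of a strategy of depth $j$, a fraction $\eta_j$ of $[\tau]$ goes to the bin and the rest goes to the next lane. By the time a child is finished, all the measure it received has been trimmed once by its round. So induction on $k$ gives the following, for a round $\rho$ of a strategy of depth $j$.
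\begin{itemize}
\item[$(*)$] When $\rho$ starts its $(k+1)$st child, or is closed with $k=N_j$, the leaves taken from its bin have measure $\eta_j^{k+1}2^{-|\tau_\rho|}$. Together with the finitely many leaves which $\rho$ has so far sent to the next lane by trimming, they partition $[\tau_\rho]$.
\end{itemize}
Note also that an open round always has a leaf in its bin or held by its latest child. So all rounds of a finished strategy are closed.

\begin{claim}\label{clm:cover}
Suppose that $\s$ has depth $j$, is not skipped, and finishes. Then the cylinders $\UU^\rho$ of its rounds are pairwise disjoint, and their union has measure at least $(1-2^{-j-3})\leb(\UU^\s)$.
\end{claim}

\begin{proof}
The cylinder of a new round is chosen inside the fibre of a leaf in one of the lanes $1,\dots,m_j$ of $\s$. By Claim \ref{clm:invariants}(3), this fibre is disjoint from the cylinders of all earlier rounds of $\s$. Rounds opened in the same step have bases with disjoint fibres. This gives disjointness.

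Let $a$ be the measure of the leaves which $\s$ receives when it is started. Then $\leb(\UU^\s)=g_\s a$. This is clear for the root. If $\s$ is the $(k+1)$st child of a round $\rho'$, then by $(*)$ and Claim \ref{clm:invariants}(1),
\[ g_\s a=\eta_{j-1}^{N_{j-1}-k}g_{\s^-}\cdot\eta_{j-1}^{k+1}2^{-|\tau_{\rho'}|}=q_{j-1}g_{\s^-}2^{-|\tau_{\rho'}|}=\leb(\UU^{\rho'})=\leb(\UU^\s). \]

Every round $\rho$ of $\s$ is closed, so by $(*)$ its trimmings send a fraction $1-q_j$ of $[\tau_\rho]$ to the next lane. By induction on $i\le m_j$, the sum of $2^{-|\tau_\rho|}$ over the rounds $\rho$ in lane $i$ is $(1-q_j)^{i-1}a$. Since $\leb(\UU^\rho)=q_jg_\s2^{-|\tau_\rho|}$, the cylinders of all the rounds have total measure
\[ \sum_{i=1}^{m_j}q_j(1-q_j)^{i-1}g_\s a=\big(1-(1-q_j)^{m_j}\big)\leb(\UU^\s). \]
The claim follows from the choice of $m_j$.
\end{proof}

The next claim is where the reuse of measure pays off.

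\begin{claim}\label{clm:error}
If $\s$ has depth $j$ and is finished at stage $s$, then
\[ \leb(\UU^\s\setminus\EE^\s_s)\le2^{-j-1}\leb(\UU^\s). \]
\end{claim}

\begin{proof}
We use induction on $s$, for all strategies simultaneously. If $\s$ is skipped, then $\UU^\s\subseteq\EE^{\s^-}_{t_\s}\subseteq\EE^\s_s$. So suppose that it is not, and let $\rho$ be one of its rounds. Write $N=N_j$. Let $t_1<\dots<t_N$ be the stages at which $\rho$ starts its children, and let $t_{N+1}<s$ be the stage at which $\rho$ is closed.

The $N$ sets $\WW^{j+1}_{t_{k+1}}\setminus\WW^{j+1}_{t_k}$ are pairwise disjoint. Fix $k$ such that the $k$th of them meets $\UU^\rho$ in measure at most $\leb(\UU^\rho)/N$, and let $\pi$ be the $k$th child of $\rho$. By \eqref{eq:max},
\[ \leb\big(\EE^\pi_{t_{k+1}}\setminus\EE^\s_{t_{k+1}}\big)\le2^{j+1}\leb(\UU^\rho)/N=2^{-j-3}\leb(\UU^\rho). \]
The child $\pi$ is finished at stage $t_{k+1}$, so by the inductive hypothesis,
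\[ \leb\big(\UU^\rho\setminus\EE^\pi_{t_{k+1}}\big)\le2^{-j-2}\leb(\UU^\rho). \]
Therefore $\leb(\UU^\rho\setminus\EE^\s_s)\le(2^{-j-2}+2^{-j-3})\leb(\UU^\rho)$. We sum this over all rounds of $\s$, and add the part of $\UU^\s$ which belongs to no round. By Claim \ref{clm:cover},
\[ \leb(\UU^\s\setminus\EE^\s_s)\le(2^{-j-2}+2^{-j-3}+2^{-j-3})\leb(\UU^\s)=2^{-j-1}\leb(\UU^\s).\qedhere \]
\end{proof}

\begin{claim}\label{clm:path}
For every $j$, the strategy $\s_j$ is defined and never finishes. Also, $X\leT\emptyset''$.
\end{claim}

\begin{proof}
If the root finished, Claim \ref{clm:error} would give $\leb(\WW^0)\ge1/2$. So it never finishes.

Suppose that every round of a strategy $\s$ is eventually closed. Only finitely many leaves are ever placed in lane $1$ of $\s$. Each leaf placed in a lane gives rise to finitely many rounds, and by $(*)$ each of these sends finitely many leaves to the next lane. By induction on the lanes, $\s$ opens only finitely many rounds. Once they are all closed and the exit has been cleared, $\s$ is finished.

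So if $\s_j$ never finishes, then it has a round which is never closed, and $i_j$ and $\rho_j$ are defined. The round $\rho_j$ starts at least one and at most $N_j$ children. If the last one finished, $\rho_j$ would start another or be closed. So $\s_{j+1}$ is defined and never finishes.

Whether a given lane has a round which is never closed is a $\Sigma^0_2$ question. So $\emptyset''$ computes the sequence $\seq{\s_j}$, and hence $X$.
\end{proof}

A skipped strategy is finished at the stage after it is started, so no $\s_j$ is skipped. Also $t_{\s_{j+1}}>t_{\s_j}$, and so $|\tau_{\rho_j}|\ge t_{\s_j}\ge j$.

\begin{claim}\label{clm:X}
$X$ is density random.
\end{claim}

\begin{proof}
We first show that $X\notin\EE^{\s_j}_s$ for all $j$ and $s$. Otherwise, since $\EE^{\s_j}_s$ is open, for all sufficiently large $l$ we have
\[ \UU^{\rho_l}=\UU^{\s_{l+1}}\subseteq\EE^{\s_j}_s\subseteq\EE^{\s_l}_{t},\qquad\text{where }t=t_{\s_{l+1}}. \]
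Then $\s_{l+1}$ is skipped, a contradiction.

Taking $j=0$, we see that $X\notin\WW^0$, so $X$ is Martin-L\"of random. Let $\WW$ be effectively open with $X\notin\WW$. Take any $j\ge1$ such that $\WW^j=\WW$, and let $t=t_{\s_j}$. For all sufficiently large $n$, the cylinder $[X\uhr n]$ is contained in $\UU^{\s_j}$ and is disjoint from the clopen set $\WW^j_t$. If $\leb(\WW\mid X\uhr n)>2^{-j}$ for such an $n$, then $\leb(\WW^j_s\setminus\WW^j_t\mid X\uhr n)>2^{-j}$ for some $s$. This puts $X$ in $\EE^{\s_j}_s$, which is impossible. Hence $\limsup_n\leb(\WW\mid X\uhr n)\le2^{-j}$. There are infinitely many such $j$, so the limit is $0$.
\end{proof}

Let $Y=\Phi(X)$. By Claim \ref{clm:Phi}, the preimage under $\Phi$ of a Martin-L\"of test is a Martin-L\"of test. So $Y$ is Martin-L\"of random. It remains to see that enough measure near $Y$ reaches the discard pile.

\begin{claim}\label{clm:discard}
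For every $j$:
\begin{enumerate}
\item if a leaf $\tau$ is ever placed in a lane $i>i_j$ of $\s_j$, then $\leb(\VV\mid\tau)\ge p_j$;
\item if a leaf $\tau$ is ever trimmed by $\rho_j$, then $\leb(\VV\mid\tau)\ge p_{j+1}$.
\end{enumerate}
\end{claim}

\begin{proof}
For each $j$, (2) follows from (1), because the trimming sends a fraction $1-\eta_j$ of $[\tau]$ to lane $i_j+1$. We prove (1) by induction on $j$, and for fixed $j$ by downward induction on $i$.

Suppose that $i=m_j+1$, so that $\tau$ is at the exit of $\s_j$. If $j=0$ then $[\tau]\subseteq\VV$. If $j>0$ then $\tau$ is trimmed by $\rho_{j-1}$, and we apply (2) for $j-1$.

Suppose that $i_j<i\le m_j$. Then $[\tau]$ is partitioned by the bases of finitely many rounds in lane $i$. By the choice of $i_j$, all of these rounds are eventually closed. By $(*)$, $[\tau]$ is therefore partitioned by finitely many leaves, each of which is placed in lane $i+1$ or at the exit of $\s_j$. The inductive hypothesis applies to each of them.
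\end{proof}

\begin{claim}
$Y$ is not density random.
\end{claim}

\begin{proof}
For every $j$ we have $X\in\UU^{\rho_j}\subseteq\FF(\tau_{\rho_j})$, so $\tau_{\rho_j}\prec Y$. The lengths of these strings are unbounded. Every leaf extending a discarded leaf is itself discarded, and so is never the base of a round. Hence no initial segment of $Y$ is discarded, and $Y\notin\VV$.

On the other hand, $\rho_j$ trims its base. So by Claim \ref{clm:discard}, $\leb(\VV\mid\tau_{\rho_j})\ge p_{j+1}\ge1/2$ for all $j$. Since $\VV$ is effectively open, $Y$ is not density random.
\end{proof}

Together with Claims \ref{clm:Phi}, \ref{clm:path} and \ref{clm:X}, this proves Theorem \ref{thm:main}.

\section{Proofs of Theorems \ref{thm:invariance}, \ref{thm:delta2} and \ref{thm:preimage}}\label{sec:positive}

In each proof we build a local test and appeal to Lemma \ref{lem:local}. The main issue is where to place the deposits.

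\subsection{Proof of Theorem \ref{thm:invariance}}

Let $\Gamma$ and $\Psi$ be Turing functionals such that $\Gamma^X=Y$ and $\Psi^{Y\oplus\emptyset'}=X$. Suppose that $Y$ is Martin-L\"of random but not density random. We show that $X$ fails a local test. We use $\Gamma$ to pull back open sets, and $\Psi$ to place deposits near $X$. The first of these is the argument of Miller and Yu \cite{MY}.

\begin{claim}\label{clm:pullback}
There are a constant $c\in\w$ and an effective operation $\HH\mapsto\HH^*$ on indices of effectively open sets such that $\leb(\HH^*)\le c\leb(\HH)$, and such that $Y\in\HH$ implies $X\in\HH^*$.
\end{claim}

\begin{proof}
Let $\GG_\tau=\{Z:\Gamma^Z\succeq\tau\}$. These sets are uniformly effectively open, and are disjoint for incomparable $\tau$. So the sets $\bigcup\{[\tau]:\leb(\GG_\tau)>2^{k-|\tau|}\}$, for $k<\w$, form a Martin-L\"of test. As $Y$ passes it, there is $c$ such that $\leb(\GG_\tau)\le c2^{-|\tau|}$ for all $\tau\prec Y$.

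For every $\tau$, let $\GG'_\tau$ be the result of enumerating $\GG_\tau$ for as long as the measure stays at most $c2^{-|\tau|}$. Then $X\in\GG'_\tau$ for all $\tau\prec Y$. We let $\HH^*$ be the union of the sets $\GG'_\tau$ over the strings $\tau$ generating $\HH$.
\end{proof}

Fix an effectively open $\VV$ with $Y\notin\VV$, and a rational $\epsilon>0$ such that $\leb(\VV\mid Y\uhr\ell)>\epsilon$ for infinitely many $\ell$. The set $\VV$ is not clopen; let $\seq{\tau_n}_{n<\w}$ list its generating strings without repetition. Let $\xi_n$ be the longest string of length at most $n$ which $\Psi$ outputs within $n$ steps when given the finite oracle $\tau_n$ in place of $Y$, and the stage $n$ approximation $\emptyset'_n$ in place of $\emptyset'$. Let $d_n=c2^{-|\tau_n|}/\epsilon$. Then $\seq{(\xi_n,d_n)}$ is a sequence of deposits; let $w$ be its weight function. Writing $\seq{}$ for the empty string, define
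\[ \VV^\alpha=\bigcup\{[\tau_n]:\xi_n\succeq\alpha\}\qquad\text{and}\qquad\OO_\alpha=\MM(\VV^\alpha,\seq{},\epsilon)^* . \]
By \eqref{eq:max} and Claim \ref{clm:pullback}, $\leb(\OO_\alpha)\le c\leb(\VV^\alpha)/\epsilon=w(\alpha)$. So $\seq{\OO_\alpha}$ is a local test.

\begin{claim}
$X$ fails $\seq{\OO_\alpha}$.
\end{claim}

\begin{proof}
Let $\alpha\prec X$. The computation of $\alpha$ from $Y\oplus\emptyset'$ has finite use. So there are $u$ and $n_0$ such that $\xi_n\succeq\alpha$ whenever $n\ge n_0$ and $\tau_n\succeq Y\uhr u$. Choose $\ell\ge u$, greater than $|\tau_n|$ for all $n<n_0$, such that $\leb(\VV\mid Y\uhr\ell)>\epsilon$.

No $\tau_n$ is an initial segment of $Y$. So if $[\tau_n]$ meets $[Y\uhr\ell]$ then $\tau_n$ extends $Y\uhr\ell$, whence $n\ge n_0$ and $\xi_n\succeq\alpha$. Thus $\VV$ and $\VV^\alpha$ agree on $[Y\uhr\ell]$. It follows that $Y\in\MM(\VV^\alpha,\seq{},\epsilon)$, and so $X\in\OO_\alpha$.
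\end{proof}

By Lemma \ref{lem:local}, $X$ is not density random. This proves Theorem \ref{thm:invariance}.

\subsection{Proof of Theorem \ref{thm:delta2}}

By the two facts quoted after Definition \ref{def:OW}, it suffices to show that a $\Delta^0_2$ set $X$ which is not Oberwolfach random fails a local test. Let $\seq{X_n}$ be a computable approximation of $X$. Let $\seq{\GG_n}$ be a left-c.e.\ bounded test with $X\in\bigcap_n\GG_n$ and $\leb(\GG_n)\le b-b_n$. Since $\GG_n$ is open and nonempty, $b>b_n$, and so $\leb(\GG_n)<2(b-b_n)$. By slowing down its enumeration we can write $\GG_n=\bigcup_{s>n}\GG_{n,s}$, where the sets $\GG_{n,s}$ are clopen, uniformly computable, increasing in $s$, and
\[ \leb(\GG_{n,s})\le2(b_s-b_n). \]

Let $\xi_n=X_n\uhr n$ and $d_n=2(b_{n+1}-b_n)$, and let $w$ be the weight function of these deposits. For a string $\alpha$, let $I_\alpha=\{n:\xi_n\succeq\alpha\}$, and let
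\[ \OO_\alpha=\bigcup\left\{\GG_{n,s}\,:\,n<s,\ \ [n,s)\subseteq I_\alpha\ \text{ and }\ n-1\notin I_\alpha\right\}. \]
Each maximal interval $J$ of $I_\alpha$, finite or infinite, contributes to $\OO_\alpha$ a set of measure at most $\sum_{n\in J}d_n$. So $\leb(\OO_\alpha)\le w(\alpha)$. If $\alpha\prec X$, then $I_\alpha$ has a maximal interval of the form $[n,\infty)$, and $X\in\GG_n\subseteq\OO_\alpha$. So $X$ fails the local test $\seq{\OO_\alpha}$, which proves Theorem \ref{thm:delta2}.

\subsection{Proof of Theorem \ref{thm:preimage}}

Let $Y$ be density random. We find a preimage using a limit of conditional measures; compare Rute's treatment of computable randomness \cite{Rute}. Let $\mu_n$ be the measure $\leb$ conditioned on the clopen set $\Phi^{-1}[Y\uhr n]$. By compactness, some subsequence of $\seq{\mu_n}$ converges on every clopen set to a probability measure $\mu$. Then $\mu(\Phi^{-1}\{Y\})=1$. There are only countably many local tests, so by Lemma \ref{lem:local} the theorem follows from the next claim.

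\begin{claim}
For every local test $\seq{\OO_\alpha}$, the class of sets failing it is $\mu$-null.
\end{claim}

\begin{proof}
Suppose that this class has $\mu$-measure greater than a rational $\delta>0$. Let $\seq{(\xi_n,d_n)}$ be the deposits of the test. Let $\xi'_n$ be the longest string $\tau$ such that $[\xi_n]\subseteq\Phi^{-1}[\tau]$. As $\Phi$ preserves measure, such a $\tau$ has length at most $|\xi_n|$, so $\xi'_n$ can be computed. Let $w'$ be the weight function of the deposits $\seq{(\xi'_n,d_n/\delta)}$.

For each string $\tau$, compute a finite prefix-free set $S_\tau$ generating $\Phi^{-1}[\tau]$, and let $\HH_\tau=\bigcup_{\alpha\in S_\tau}\OO_\alpha$. Each $\xi_n$ extends at most one element of $S_\tau$, and if it does then $\xi'_n\succeq\tau$. So $\leb(\HH_\tau)\le\delta w'(\tau)$. Let
\[ \OO'_\tau=\bigcup\left\{[\beta]\,:\,\leb\big(\HH_\tau\cap\Phi^{-1}[\beta]\big)>\delta2^{-|\beta|}\right\}. \]
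Summing over the minimal such $\beta$, we get $\leb(\OO'_\tau)\le\leb(\HH_\tau)/\delta\le w'(\tau)$. So $\seq{\OO'_\tau}$ is a local test.

Let $\tau\prec Y$. Every element of $\Phi^{-1}\{Y\}$ which fails $\seq{\OO_\alpha}$ lies in $\HH_\tau$, so $\mu(\HH_\tau)>\delta$. Hence some clopen subset of $\HH_\tau$ has $\mu$-measure greater than $\delta$, and so $\mu_n(\HH_\tau)>\delta$ for some $n$. This says that $[Y\uhr n]\subseteq\OO'_\tau$. Thus $Y$ fails $\seq{\OO'_\tau}$, contradicting Lemma \ref{lem:local}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{covering} L.~Bienvenu, A.~R. Day, N.~Greenberg, A.~Ku\v{c}era, J.~S. Miller, A.~Nies and D.~Turetsky, \emph{Computing $K$-trivial sets by incomplete random sets}, Bull. Symb. Log. \textbf{20} (2014), 80--90.

\bibitem{BGKNT} L.~Bienvenu, N.~Greenberg, A.~Ku\v{c}era, A.~Nies and D.~Turetsky, \emph{Coherent randomness tests and computing the $K$-trivial sets}, J. Eur. Math. Soc. \textbf{18} (2016), 773--812.

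\bibitem{BHMN} L.~Bienvenu, R.~H\"olzl, J.~S. Miller and A.~Nies, \emph{Denjoy, Demuth and density}, J. Math. Log. \textbf{14} (2014), 1450004.

\bibitem{BP} L.~Bienvenu and C.~Porter, \emph{Strong reductions in effective randomness}, Theoret. Comput. Sci. \textbf{459} (2012), 55--68.

\bibitem{DM} A.~R. Day and J.~S. Miller, \emph{Density, forcing, and the covering problem}, Math. Res. Lett. \textbf{22} (2015), 719--727.

\bibitem{FN} J.~N.~Y. Franklin and K.~M. Ng, \emph{Difference randomness}, Proc. Amer. Math. Soc. \textbf{139} (2011), 345--360.

\bibitem{GT} N.~Greenberg and D.~Turetsky, \emph{Strong jump-traceability and Demuth randomness}, Proc. Lond. Math. Soc. (3) \textbf{108} (2014), 738--779.

\bibitem{MY} J.~S. Miller and L.~Yu, \emph{On initial segment complexity and degrees of randomness}, Trans. Amer. Math. Soc. \textbf{360} (2008), 3193--3210.

\bibitem{MNZ} K.~Miyabe, A.~Nies and J.~Zhang, \emph{Using almost-everywhere theorems from analysis to study randomness}, Bull. Symb. Log. \textbf{22} (2016), 305--331; arXiv:1411.0732.

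\bibitem{Nies} A.~Nies, \emph{Computability and Randomness}, Oxford Logic Guides 51, Oxford University Press, 2009.

\bibitem{Rute} J.~Rute, \emph{When does randomness come from randomness?}, Theoret. Comput. Sci. \textbf{635} (2016), 35--50.

\end{thebibliography}

\end{document}
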